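\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A Matrix Invariant for Cobordism of Domes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miranda proved that some pentagon with unit edges cannot be joined to any unit rhombus by an orientable surface of unit triangles, and that a polygon with $n$ unit edges can always be joined in this way to $n^2+2n-12$ unit rhombi. We give short elementary proofs of both results. For the first, we use derivations of the real numbers to attach a matrix to each polygon. It is zero for a triangle, has rank at most $2$ for a rhombus, and has rank $4$ for an explicit pentagon. Our proofs also show that $n-3$ rhombi always suffice, and that this number is optimal.
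\end{abstract}

\maketitle

\section{Introduction}

An \emph{integral curve} of length $n \geq 3$ is a closed polygon in $\E = \R^3$ with $n$ edges, each of length one. For $n=3$ it is a \emph{unit triangle}. For $n=4$ it is a \emph{unit rhombus}, which may be non-planar or degenerate. A \emph{dome} over a union of integral curves is a surface made of unit triangles which has these curves as its boundary. Self-intersections are allowed.

Kenyon asked whether there is a dome over every integral curve. Glazyrin and Pak \cite{GP} showed that there is none over a unit rhombus with algebraically independent diagonals. They suggested that one rhombus is all that is ever missing.

\begin{conjecture}[{\cite[Conj.~5.14]{GP}}]
\label{conj}
Each integral curve, together with a suitable unit rhombus, is the boundary of a dome.
\end{conjecture}

We use the notion of orientability from \cite[\S 2]{Mir}. An \emph{orientable dome} over $\gamma_1 \cup \dots \cup \gamma_r$ is a closed orientable surface divided into polygonal faces, with a map of its vertices to $\E$, such that $r$ marked faces are sent to $\gamma_1, \dots, \gamma_r$ and all other faces are sent to unit triangles. Marked faces may share vertices and edges. An orientable triangulated surface with boundary is included in this definition by capping off its boundary curves. Two unions of integral curves are \emph{orientably cobordant} if there is an orientable dome over all of their curves together. Miranda disproved the orientable form of Conjecture~\ref{conj}.

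\begin{theorem}[{\cite[Thm.~1.2]{Mir}}]
\label{thm:pentagon}
Some integral curve of length $5$ is orientably cobordant to no unit rhombus.
\end{theorem}

The proof in \cite{Mir} extends a theorem of Anan'in and Korshunov \cite{AK}, conjectured by Agol: the boundaries of the realizations of an orientable polyhedral surface form an isotropic set for the symplectic form of Kapovich--Millson \cite{KM} and Klyachko \cite{Kly}. It passes through schemes of polygons and polyhedra, their singular points, an induction on collapses and Sard's theorem, and it does not exhibit the pentagon.

Our proof uses the formula for the same symplectic form, but none of this theory. We evaluate the formula at a single curve $\gamma$, with derivations of the field $\R$ in place of tangent vectors. The result is a matrix $\Omega(\gamma)$. A short calculation shows that rigid motions do not change it. It follows that $\Omega$ vanishes on triangles, and so is a cobordism invariant, and that it has rank at most $2$ on rhombi. We then write down a pentagon on which it has rank $4$.

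Miranda also proved that $n^2+2n-12$ unit rhombi are enough for any curve of length $n$ \cite[Thm.~1.3]{Mir}. His argument flattens the curve, moves it into a small ball by the Steinitz Lemma, and cuts it into pentagons. We replace these stages by one induction, which gives a smaller number.

\begin{theorem}
\label{thm:upper}
Every integral curve of length $n$ is orientably cobordant to a union of $n-3$ unit rhombi.
\end{theorem}

The proof of Theorem~\ref{thm:pentagon} works in every length, and shows that this number cannot be lowered.

\begin{theorem}
\label{thm:lower}
For every $n \geq 4$ there is an explicit integral curve of length $n$ which is not orientably cobordant to any union of fewer than $n-3$ unit rhombi.
\end{theorem}

In \cite[\S 5.2]{Mir} it is conjectured that the number of rhombi needed grows linearly with $n$, and a proposal of Pak for a linear upper bound is reported. Theorems~\ref{thm:upper} and~\ref{thm:lower} confirm the conjecture, in the orientable case, for the worst curve of each length.

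\subsection*{Outline of the paper}
Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm:upper}, and the later proofs do not depend on it. The invariant is constructed in Section~\ref{sec:invariant} and applied to Theorems~\ref{thm:pentagon} and~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:final} collects some remarks. We quote only two results: the existence of derivations with prescribed values, and the Lindemann--Weierstrass theorem. The second serves only to make the examples explicit.

\subsection*{Notation}
We write $[v_1 \dots v_n]$ for the closed polygon through $v_1, \dots, v_n$, traversed in this order. Its \emph{edge vectors} are the differences $v_{l+1}-v_l$, with $v_{n+1}=v_1$. The unit sphere centered at $v$ is $B(v)$. Rigid motions always preserve orientation.

\section{Every integral curve is cobordant to $n-3$ unit rhombi}
\label{sec:upper}

A \emph{filling} of an integral curve $\gamma$ is a disk with boundary $\gamma$ which is divided into unit triangles and unit rhombi. Adding $\gamma$ as one more face gives a sphere, so $\gamma$ is orientably cobordant to the union of the rhombi in any filling. Suppose that $\gamma'$ arises from $\gamma$ by replacing a path with another path between the same endpoints, and that the closed curve formed by the two paths has a filling. Gluing along the new path then turns any filling of $\gamma'$ into a filling of $\gamma$.

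We use two replacements. The first shortens the curve at the cost of one rhombus. A point like $z$ below is used for pentagons in \cite[\S 2]{GP} and \cite[\S 2]{Mir}. We show that a simple inequality guarantees its existence.

\begin{lemma}
\label{lem:cut}
Let $u,v,w,x$ be consecutive vertices of an integral curve, and suppose that $|u-w| \leq 1$ or $|u-x| < \sqrt3$. Then some point $z \in B(u) \cap B(x)$ lies on $B(v)$ or on $B(w)$. Hence $[uvwxz]$ has a filling by one triangle and one rhombus.
\end{lemma}

\begin{proof}
Given such a point, the filling is obtained by drawing the edge $zv$ or $zw$. Suppose that there is no such point, and put $e=v-u$, $f=w-v$, $g=x-w$.

The connected set $Z = B(u) \cap B(w)$ has no point at distance $1$ from $x$. It contains $v$ and $u+f$, whose distances from $x$ are $|f+g|$ and $|e+g|$. In the same way, the connected set $B(v) \cap B(x)$ has no point at distance $1$ from $u$. It contains $w$ and $v+g$, whose distances from $u$ are $|e+f|$ and $|e+g|$. So these three numbers are all less than $1$ or all greater than $1$. Since
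\[
    |e+f|^2+|f+g|^2+|e+g|^2 = 3+|e+f+g|^2,
\]
they are all greater than $1$. Thus $|u-w|>1$, and all of $Z$ is at distance greater than $1$ from $x$.

In a plane containing $u,w,x$, take $y \in Z$ on the same closed side of the line $uw$ as $x$. Put $\alpha = \angle uwy$ and $\delta = \angle uwx$. Then $2\cos\alpha = |u-w| > 1$, so $\alpha < 60^\circ$. From $|y-x|>1$ we get $|\delta-\alpha|>60^\circ$, and therefore $\delta > \alpha+60^\circ$. By the law of cosines,
\begin{align*}
    |u-x|^2 &> 4\cos^2\alpha + 1 - 4\cos\alpha\cos(\alpha+60^\circ) \\
    &= 3 + 2\sin\alpha\,(\sqrt3\cos\alpha-\sin\alpha) \geq 3.
\end{align*}
So neither of the two hypotheses holds, a contradiction.
\end{proof}

Replacing a vertex $v$ with neighbors $u,w$ by $v^* = u+w-v$ exchanges two consecutive edge vectors. The second replacement does this approximately, and costs no rhombi. The surface we use is the one from \cite[Lemma~2.1]{GP}, with $2m$ triangles instead of six.

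\begin{lemma}
\label{lem:swap}
Let $u,v,w$ be consecutive vertices of an integral curve with $1<|u-w|<2$. There are points $v' \in B(u) \cap B(w)$ arbitrarily close to $v^*$ such that $[uvwv']$ has a filling by triangles only.
\end{lemma}

\begin{proof}
Put $a=|u-w|$. The points $v$ and $v^*$ are antipodal on the circle $B(u)\cap B(w)$, whose diameter is $b_0=\sqrt{4-a^2}$. For $0<b\leq b_0$, let $v'$ be a point of this circle at distance $b$ from $v$. Then $v' \to v^*$ as $b \to b_0$.

The circle $Y=B(v)\cap B(v')$ passes through $u$ and $w$, and its radius is $r=\sqrt{1-b^2/4} \geq a/2 > 1/2$. A unit chord of $Y$ and the chord $uw$ subtend the central angles
\[
    \varphi(b)=2\arcsin\frac{1}{2r} \qquad\text{and}\qquad \psi(b)=2\arcsin\frac{a}{2r}.
\]
Both functions are continuous, $\varphi$ is strictly increasing, and $0\leq\psi\leq\pi$. Fix $b_1<b_0$ as close to $b_0$ as we like. For a large integer $m$, the function $m\varphi-\psi$ varies by more than $2\pi$ on $[b_1,b_0]$, so it takes a value in $2\pi\Z$. For this $b$ there is a path $u=p_0,p_1,\dots,p_m=w$ of unit chords of $Y$. The unit triangles $[vp_ip_{i+1}]$ and $[v'p_ip_{i+1}]$, $0 \leq i<m$, form the required disk.
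\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We show by induction that every integral curve of length $n$ has a filling with $n-3$ rhombi. For $n=3$ the curve is a unit triangle. Let $n\geq4$, and let $e_1,\dots,e_n$ be the edge vectors. They sum to zero, so $\sum_{i<j} e_i\cdot e_j=-n/2$. By averaging, there are three edges whose three pairwise inner products have negative sum. The sum of these three vectors has length less than $\sqrt3$. Mark them.

We move the first mark forward and the last mark backward until the three marked edges are consecutive. Each step involves a marked edge and an unmarked neighbor, which together form a path $uvw$.
\begin{itemize}
    \item If $|u-w|\leq1$, we stop at once.
    \item If $|u-w|=2$, the two edge vectors are equal, and we only move the mark.
    \item Otherwise, we replace $v$ by a point $v'$ from Lemma~\ref{lem:swap} and move the mark. We take $v'$ so close to $v^*$ that the sum of the marked vectors still has length less than $\sqrt3$.
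\end{itemize}
After at most $n-3$ steps, and without using any rhombi, we reach a curve of length $n$ with consecutive vertices $u,v,w,x$ as in Lemma~\ref{lem:cut}. Replacing $uvwx$ by $uzx$ uses one rhombus and leaves a curve of length $n-1$, which has a filling with $n-4$ rhombi.
\end{proof}

Any larger number of rhombi can be had as well, in particular the number $n^2+2n-12$ of \cite{Mir}. To add one, replace a triangle of the filling by the other three faces of a regular tetrahedron, and erase one of the new edges.

\section{Derivations and a matrix invariant}
\label{sec:invariant}

A \emph{derivation} is an additive map $\partial:\R\to\R$ with $\partial(xy)=x\,\partial y+y\,\partial x$. It vanishes on $\Q$. We need the following standard fact \cite[Ch.~VIII, \S5]{Lan}.

\begin{quote}
\emph{If $t_1,\dots,t_m\in\R$ are algebraically independent over $\Q$, there are derivations $\partial_1,\dots,\partial_m$ with $\partial_it_i=1$ and $\partial_it_j=0$ for $i \neq j$.}
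\end{quote}

\noindent
They are obtained by completing the $t_j$ to a transcendence basis $T$, taking partial derivatives on $\Q(T)$, and extending these to the algebraic extension $\R$.

Fix any derivations $\partial_1,\dots,\partial_m$, and apply them to vectors and matrices entry by entry. For a unit vector $e$, define an $m\times m$ matrix $\Omega(e)$ by
\[
    \Omega(e)_{ij}=\det(e,\partial_ie,\partial_je).
\]
For an integral curve $\gamma$, let $\Omega(\gamma)$ be the sum of $\Omega(e)$ over its edge vectors. Two properties are immediate.
\begin{enumerate}
    \item[(i)] Changing the sign of one coordinate of $e$ changes the sign of $\Omega(e)$. In particular $\Omega(-e)=-\Omega(e)$, and $\Omega(e)=0$ if a coordinate of $e$ is zero.
    \item[(ii)] $\rank\Omega(e)\leq2$, because the bilinear form $\det(e,\cdot\,,\cdot)$ on $\R^3$ has $e$ in its kernel.
\end{enumerate}

The next lemma is the counterpart of the fact that infinitesimal rotations lie in the kernel of the symplectic form \cite[Lemma~3.3.4]{AK}.

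\begin{lemma}
\label{lem:motion}
$\Omega(\gamma)$ does not change when a rigid motion is applied to $\gamma$.
\end{lemma}

\begin{proof}
Translations do not change the edge vectors, so consider $R\in SO(3)$. Applying $\partial_i$ to $R^TR=I$ shows that $R^T\partial_iR$ is skew-symmetric, so it acts as $y\mapsto a_i\times y$ for some vector $a_i$. Hence $\partial_i(Re)=R(\partial_ie+a_i\times e)$.

Let $e$ be a unit vector. Applying $\partial_i$ to $e\cdot e=1$ gives $\partial_ie\perp e$. For any $a$ and any $y\perp e$ we have $\det(e,a\times e,y)=(e\times(a\times e))\cdot y=a\cdot y$. Therefore
\begin{align*}
    \Omega(Re)_{ij}&=\det(e,\ \partial_ie+a_i\times e,\ \partial_je+a_j\times e)\\
    &=\Omega(e)_{ij}-a_j\cdot\partial_ie+a_i\cdot(\partial_je+a_j\times e).
\end{align*}
The last two terms are additive in $e$, and the edge vectors of $\gamma$ sum to zero. So these terms contribute nothing to $\Omega(R\gamma)$.
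\end{proof}

For $s^2+t^2\leq1$, put $r=\sqrt{s^2+t^2}$ and $h=\sqrt{1-r^2}$, and let $\rho(s,t)$ be the unit rhombus
\[
    \rho(s,t)=\big[\,(0,0,-h)\ \ (r,0,0)\ \ (0,0,h)\ \ (s,t,0)\,\big].
\]
Every unit rhombus is carried to some $\rho(s,t)$ by a rigid motion. Indeed, its second and fourth vertices lie in a plane for which the first and third are mirror images of each other. Make this the horizontal coordinate plane, with the first and third vertices on the vertical axis, and then rotate about that axis.

\begin{lemma}
\label{lem:faces}
We have $\Omega(\Delta)=0$ for every unit triangle $\Delta$, and
\[
    \Omega(\rho(s,t))=-2\,\Omega\big((s,t,h)\big).
\]
In particular, $\rank\Omega(\rho)\leq2$ for every unit rhombus $\rho$.
\end{lemma}

\begin{proof}
Move $\Delta$ into a coordinate plane by Lemma~\ref{lem:motion}, and apply (i). The edge vectors of $\rho(s,t)$ are $(r,0,h)$, $(-r,0,h)$, $(s,t,-h)$ and $(-s,-t,-h)$. By (i), the first two contribute $0$ and each of the last two contributes $-\Omega((s,t,h))$. The bound on the rank follows from (ii) and Lemma~\ref{lem:motion}.
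\end{proof}

\begin{lemma}
\label{lem:rank}
Suppose that $\gamma_1\cup\dots\cup\gamma_l$ is orientably cobordant to a union of $k$ unit rhombi. Then $\pm\Omega(\gamma_1)\pm\dots\pm\Omega(\gamma_l)$ has rank at most $2k$ for some choice of signs.
\end{lemma}

\begin{proof}
Orient all faces of the closed surface coherently, and add up their matrices. Each edge is traversed once in each direction, so the total is zero by (i). By Lemma~\ref{lem:faces}, the triangles contribute nothing, and the rhombi contribute $k$ matrices of rank at most $2$.
\end{proof}

\section{Some integral curves need $n-3$ unit rhombi}
\label{sec:lower}

It remains to find curves whose matrix has large rank. We begin with unions of rhombi, and then merge the rhombi into one curve.

\begin{lemma}
\label{lem:blocks}
Let $\rho_i=\rho(t_{2i-1},t_{2i})$ for $1 \leq i \leq k$, where $t_1,\dots,t_{2k}$ are algebraically independent over $\Q$. Let $\partial_1,\dots,\partial_{2k}$ be derivations with $\partial_it_i=1$ and $\partial_it_j=0$ for $i \neq j$. Then $\pm\Omega(\rho_1)\pm\dots\pm\Omega(\rho_k)$ has rank $2k$ for every choice of signs.
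\end{lemma}

\begin{proof}
Fix $i$, and write $s=t_{2i-1}$, $t=t_{2i}$ and $e=(s,t,h)$. By independence, $h\neq0$. Applying the derivations to $s^2+t^2+h^2=1$ gives
\[
    \partial_{2i-1}e=(1,0,-s/h),\qquad \partial_{2i}e=(0,1,-t/h),
\]
and $\partial_je=0$ for all other $j$. Also $\det(e,\partial_{2i-1}e,\partial_{2i}e)=1/h$. By Lemma~\ref{lem:faces}, the matrix $\Omega(\rho_i)$ is zero except for the invertible block
\[
    \frac{2}{h}\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
in rows and columns $2i-1,2i$. So the sum is block diagonal and invertible.
\end{proof}

This already gives Miranda's theorem that almost no pair of unit rhombi is orientably cobordant to a third \cite[Thm.~4.3]{Mir}. It is the case $k=2$ of the following, which is not needed for the rest of the section.

\begin{theorem}
\label{thm:union}
If the $2k$ diagonals of $k$ unit rhombi are algebraically independent over $\Q$, then their union is not orientably cobordant to a union of fewer than $k$ unit rhombi. The hypothesis holds for almost all $k$-tuples of unit rhombi.
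\end{theorem}

\begin{proof}
Up to rigid motions, the rhombi are $\rho(t_{2i-1},t_{2i})$. Their diagonals are algebraic over $\Q(t_1,\dots,t_{2k})$, so the $t_j$ are algebraically independent. Now apply Lemmas~\ref{lem:motion}, \ref{lem:rank} and~\ref{lem:blocks}. The algebraically dependent tuples of diagonals lie on countably many algebraic hypersurfaces, so they have measure zero.
\end{proof}

The merging step is the one used in \cite[\S4]{Mir} to make a pentagon from two rhombi and a triangle. Call a vertex of an integral curve \emph{good} if the angle there is in $[60^\circ,120^\circ]$, or equivalently, if the distance between its two neighbors is in $[1,\sqrt3]$.

\begin{lemma}
\label{lem:merge}
Let $\gamma$ be an integral curve of length $n$ with a good vertex, and let $\frac14\leq s^2+t^2\leq\frac34$. Then there is an integral curve $\gamma'$ of length $n+1$ with a good vertex such that $\Omega(\gamma')=\Omega(\gamma)+\Omega(\rho(s,t))$.
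\end{lemma}

\begin{proof}
Let $u,z,x$ be consecutive vertices of $\gamma$ with $\theta=\angle uzx\in[60^\circ,120^\circ]$. As $w$ runs over the circle $B(z)\cap B(x)$, the angle $\angle uzw$ takes every value from $\theta-60^\circ$ to $\theta+60^\circ$. So $|u-w|$ takes every value in $[1,\sqrt3]$. The diagonal $2h$ of $\rho(s,t)$ is in this interval, and we choose $w$ with $|u-w|=2h$. A rigid motion then carries $\rho(s,t)$ to a rhombus $[uvwz]$.

Let $\gamma'$ be $\gamma$ with the path $uzx$ replaced by $uvwx$. Its vertex $v$ is good. The directed edges of $\gamma$, $[uvwz]$ and $[zwx]$ are those of $\gamma'$ together with three pairs of opposite edges. The formula now follows from (i) and Lemmas~\ref{lem:motion} and~\ref{lem:faces}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:pentagon} and~\ref{thm:lower}]
Put $m=2(n-3)$. Choose algebraically independent numbers $t_1,\dots,t_m$ with $\frac18\leq t_j^2\leq\frac38$, and take derivations as in Lemma~\ref{lem:blocks}. Start with a unit triangle, whose vertices are good, and apply Lemma~\ref{lem:merge} to the pairs $(t_1,t_2),\dots,(t_{m-1},t_m)$ in turn. We obtain an integral curve $\gamma$ of length $n$ with
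\[
    \Omega(\gamma)=\Omega(\rho(t_1,t_2))+\dots+\Omega(\rho(t_{m-1},t_m)).
\]
This matrix has rank $2(n-3)$ by Lemma~\ref{lem:blocks}. If $\gamma$ is orientably cobordant to a union of $k$ unit rhombi, then $k\geq n-3$ by Lemma~\ref{lem:rank}. For $n=5$ this is Theorem~\ref{thm:pentagon}.

For an explicit curve, take
\[
    t_j=\exp(-2^{-j/m}),\qquad 1\leq j\leq m.
\]
Then $\frac18<\exp(-2)<t_j^2\leq\exp(-1)<\frac38$. The exponents are linearly independent over $\Q$, because $X^m-2$ is irreducible. By the Lindemann--Weierstrass theorem \cite[Ch.~1]{Bak}, the exponentials of $\Q$-linearly independent algebraic numbers are algebraically independent.
\end{proof}

\section{Final remarks}
\label{sec:final}

\subsection{}
Applying a derivation to the vertices of a dome gives an infinitesimal flex of it, since $e\cdot\partial e=0$ on each edge. The entry $\Omega(\gamma)_{ij}$ is the value of the symplectic form \cite[(3.3.2)]{AK} on two such flexes. So the underlying reason for Theorem~\ref{thm:pentagon} is the one found in \cite{AK} and \cite{Mir}. The gain is that a derivation flexes every dome at once, whatever its combinatorial type and however singular its space of realizations. This is why no moduli spaces or measure theory are needed.

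Derivations have served as a source of Euclidean invariants before, in scissors congruence \cite{Jes} and recently in Euclidean Ramsey theory \cite{Pal}. We do not know of an earlier application to domes.

\subsection{}
Lemma~\ref{lem:swap} is needed only for the sharp constant in Theorem~\ref{thm:upper}. One can instead make each exchange exactly, at the cost of the planar rhombus $[uvwv^*]$, as in \cite[Lemma~2.2]{Mir}. The step from length $n$ to length $n-1$ then uses at most $n-2$ rhombi, for a total of at most $n(n-3)/2$. So Miranda's bound $n^2+2n-12$ follows from Lemma~\ref{lem:cut} and the averaging argument alone.

\subsection{}
Orientability enters the lower bound only in Lemma~\ref{lem:rank}, where the two sides of each edge must cancel. Like \cite{Mir}, this paper does not decide Conjecture~\ref{conj} for non-orientable domes.

\end{document}
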